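\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\XX{\mathcal{X}}
\def\FF{\mathcal{F}}
\def\SS{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\second}{^{\mathrm{I}}}
\newcommand{\oo}[1]{\overline{#1}}

\begin{document}

\title{\bf The principle of a single big jump: one short proof for modulated
random walks in discrete and continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a process with negative drift and heavy-tailed jumps whose
increments are independent given a regenerative background process.  Foss,
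Konstantopoulos and Zachary found the tail asymptotics of the supremum of $S$.
We give a short proof of their theorem, under the original hypotheses, which
covers discrete and continuous time together.  The largest drift that $S$ can
accumulate in a cycle is added to $S$, as a jump, when the cycle begins.  The
resulting process can be restarted at any stopping time with uniform estimates,
and a single first-passage inequality then gives the upper bound.  The
corresponding theorem for ordinary random walks is not assumed.
\\[2mm]
{\footnotesize {\em AMS subject classifications.} Primary 60G50, 60G51;
secondary 60G70, 60K15, 60K37.}
\end{abstract}

\section{Introduction}

The subject of this paper is the tail of the supremum $M$ of a random walk with
heavy-tailed increments, when the law of each increment is selected by a
regenerative background process.  The asymptotics of this tail were obtained by
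Foss, Konstantopoulos and Zachary (2007), referred to below as FKZ.  We aim
(a) to prove their theorem in full by a shorter argument, (b) to treat discrete
and continuous time at once, and (c) to use only the most basic properties of
subexponential distributions.

For a measure $\nu$ on $\R$ and $y>0$, write
\[
  \oo{\nu}(y)=\nu((y,\infty)),\qquad
  \oo{\nu\second}(y)=\int_y^\infty\oo{\nu}(z)\,dz .
\]
A distribution on $\R_+$ with everywhere positive tail $G$ is
\emph{subexponential} if independent random variables $\zeta_1,\zeta_2$ with
that distribution satisfy $P(\zeta_1+\zeta_2>y)\sim2G(y)$ as $y\to\infty$.  We
quote two facts.  Such a distribution is \emph{long-tailed}, that is,
$G(y+h)\sim G(y)$ for each fixed $h$ (Chistyakov (1964)).  Any distribution on
$\R_+$ whose tail is asymptotic to a positive multiple of $G$ is again
subexponential (see Foss, Korshunov and Zachary (2013, Ch.~3)).  We write
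$\nu\second\in\SS$ if $\oo{\nu\second}$ agrees, for large $y$, with the tail of
a subexponential distribution.

Suppose first that the increments are i.i.d., with distribution $F$ and mean
$-a<0$.  The theorem of Pakes (1975) and Veraverbeke (1977) says that
$P(M>y)\sim\oo{F\second}(y)/a$ when $F\second\in\SS$.  The right side is
asymptotically the expected number of indices $n$ at which the increment
exceeds $y+an$.  Thus a high level is reached by a single big jump.  Zachary
(2004) turned this into a short proof by restarting the walk each time it
crosses a line of slope slightly greater than $-a$.

Modulation by a finite Markov chain was studied by, among others, Arndt (1980)
and Alsmeyer and Sgibnev (1999).  Asmussen, Schmidli and Schmidt (1999) treated
regenerative increments, assuming that the sum and the maximum over a cycle have
equivalent tails.  Foss and Zachary (2002) worked instead with conditions on the
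individual increments, and FKZ weakened these and added continuous time.
Asmussen and Foss (2014) used the FKZ theorem to describe the time at which a
high level is exceeded.  For ordinary random walks, Denisov and Wachtel (2012)
gave a martingale proof under a stronger condition than $F\second\in\SS$.

The obstacle to Zachary's argument under modulation is that the walk may be
restarted inside a long cycle in which its drift is positive.  FKZ therefore
proceed in stages.  They derive a uniform bound from the Pakes--Veraverbeke
theorem, a coupling and an exponential supermartingale, and use it to settle the
case of uniformly negative drift.  They then split a general walk into two
dependent parts, apply the Pakes--Veraverbeke theorem again, and recombine the
parts by a lemma on conditionally independent sums.  The programme is carried
out once for each kind of time.

Two changes make these stages unnecessary.  First, if $b$ exceeds every
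conditional drift, we add to the walk $b$ times the time remaining in the
current cycle.  The new process dominates the walk, has the same long-run drift,
and has \emph{uniformly negative} drift inside every cycle.  It can therefore be
restarted anywhere.  The price is an extra jump at the start of each cycle, and
the hypothesis on cycle lengths makes these jumps negligible.  Second, we let
the boundary fall by a fixed amount \emph{per cycle}.  The expected number of
big jumps is then an explicit sum, and no convergence of the background process
to stationarity is needed.

Several ingredients are borrowed.  The tilted boundary and the restart are
Zachary's.  The passage from a crude uniform bound to the sharp constant comes
from FKZ.  The use of $b$ times the cycle length to bound the accumulated drift
is in Foss and Zachary (2002) and in FKZ.  The lower bound is the standard
argument found in all three papers.

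Section~\ref{sec:mod} contains the model, the theorem, a general upper bound for
adapted processes, and the proof of the theorem.  The Appendix proves three
elementary lemmas: one on the sum of two heavy-tailed random variables, and two
laws of large numbers.  Standard facts about martingales and processes with
independent increments are used as in Kallenberg (2002).

\section{Modulated random walk in discrete and continuous time}
\label{sec:mod}

\subsection{Definitions}

\paragraph{The background process.}
Let $X$ be a regenerative process, in discrete or continuous time, with values
in a measurable space $\XX$ and with regeneration epochs $0\le T_0<T_1<\cdots$.
Put $T_{-1}=0$ and $\tau_k=T_k-T_{k-1}$.  \emph{Cycle $k$} consists of $\tau_k$
and the path of $X$ on $(T_{k-1},T_k]$.  The cycles are independent, and those
with $k\ge1$ are identically distributed, with $\mu:=E\tau_1<\infty$.
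Conditioning on $X$ always includes conditioning on the epochs.  Let
\[
  N_t=\min\{k\ge0:\ T_k>t\}
\]
be the index of the cycle in progress just after time $t$.  All functions of
$x\in\XX$ below are measurable.

\paragraph{The walk in continuous time.}
For each $x\in\XX$ we are given real numbers $a_x$, $v_x$ and a measure $\nu_x$
on $\R\setminus\{0\}$ with $\int(z^2\wedge|z|)\,\nu_x(dz)<\infty$.  Let
$\lambda$ be Lebesgue measure.  Given $X$, let $B$ be a standard Brownian motion
and let $\Phi$ be an independent Poisson random measure on $\R_+\times\R$ with
mean measure $\lambda(dt)\,\nu_{X_t}(dz)$.  Write $\widetilde\Phi$ for $\Phi$
minus this mean measure, and set
\begin{equation}\label{eq:S}
  S_t=\int_{(0,t]}a_{X_s}\,\lambda(ds)+\int_0^tv_{X_s}\,dB_s
      +\int_{(0,t]\times\R}z\,\widetilde\Phi(ds,dz).
\end{equation}
As in FKZ, the integrals are assumed to exist and $S$ is taken to be \cadlag.

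\paragraph{The walk in discrete time.}
Here the epochs are integers.  Given $X=(X_n,\,n\ge1)$, the increments $\xi_n$
are independent and $\xi_n$ has distribution $\nu_{X_n}$, where each $\nu_x$ is
a probability measure with finite mean $a_x$.  We let the $n$th step take place
at time $n-\frac12$, which does not affect the supremum.  Thus we put
\[
  S_t=\sum_{n\ge1:\ n-1/2\le t}\xi_n,\qquad X_t=X_{\lceil t\rceil}.
\]
Then \eqref{eq:S} holds again, where now $v_x=0$, $\lambda$ is counting measure
on $\{\frac12,\frac32,\dots\}$, and $\Phi$ has the points $(n-\frac12,\xi_n)$.

\paragraph{Common properties.}
In both cases let $M=\sup_{t\ge0}S_t$, and define the stationary distribution
$\pi$ of $X$ by
\begin{equation}\label{eq:pi}
  E\int_{(T_0,T_1]}g(X_t)\,\lambda(dt)=\mu\int_\XX g(x)\,\pi(dx),\qquad g\ge0.
\end{equation}
The following properties are shared by the two models, and from now on we do
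not distinguish between them.
\begin{itemize}
\item Given $X$, the process $S$ has independent increments, and its jumps have
  compensator $\lambda(dt)\,\nu_{X_t}(dz)$.  The conditional variance of
  $\int g\,d\widetilde\Phi$ is at most the integral of $g^2$ against this
  measure.
\item Almost surely $S$ does not jump at any epoch.  If we adjoin to each cycle
  the increments of $S$ within it, the resulting \emph{cycles of $(X,S)$} are
  independent, and identically distributed for $k\ge1$.
\item We have $\lambda((T_{k-1},T_k])=\tau_k$ and $|\lambda((s,s+t])-t|\le1$,
  and $\lambda((s,s+n])=n$ for integer $n$.  For nonincreasing $g\ge0$,
  \begin{equation}\label{eq:lambda}
    \int_{(s,\infty)}g(t-s)\,\lambda(dt)\le g(0)+\int_0^\infty g(t)\,dt .
  \end{equation}
\end{itemize}

\subsection{Main result}

Raising every jump below $-\beta$ to $-\beta$ changes the drift $a_x$ into
\[
  a_x^\beta=a_x+\int(-z-\beta)^+\,\nu_x(dz).
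\]
Let $\kappa=\lim_{\beta\to\infty}\sup_xa_x^\beta$.  The hypotheses involve a
reference measure $\nu$ with $\int_{(y,\infty)}z\,\nu(dz)<\infty$ for all $y>0$,
a function $c:\XX\to[0,1]$, and finite constants $\gamma$ and $v$.
\begin{itemize}
\item[\bf(C1)] $\oo{\nu_x}(y)\le\oo{\nu}(y)$ for all $x\in\XX$ and $y>0$.
\item[\bf(C2)] $\oo{\nu_x\second}(y)/\oo{\nu\second}(y)\to c(x)$ as
  $y\to\infty$, for each $x\in\XX$.
\item[\bf(C3)] $\int(1\wedge z^2)\,\nu_x(dz)\le\gamma$ for all $x\in\XX$.
\item[\bf(C4)] $v_x^2\le v^2$ for all $x\in\XX$.
\item[\bf(C5)] $a:=-\int a_x\,\pi(dx)$ belongs to $(0,\infty)$.
\item[\bf(C6)] There is $b\ge0$ with $b>\kappa$ such that, as $n\to\infty$
  through the integers,
  \[
    P(b\tau_0>n)=o(\oo{\nu\second}(n)),\qquad P(b\tau_1>n)=o(\oo{\nu}(n)).
  \]
\end{itemize}
Put $C=\int c(x)\,\pi(dx)$.

\begin{theorem}[Foss, Konstantopoulos and Zachary]\label{thm}
  In discrete or continuous time, let (C1)--(C6) hold and let
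  $\nu\second\in\SS$.  Then
  \[
    \lim_{y\to\infty}\frac{P(M>y)}{\oo{\nu\second}(y)}=\frac Ca .
  \]
\end{theorem}

\begin{remark}
  In continuous time this is Theorem~3.2 of FKZ (we use the numbering of the
  2005 preprint).  In discrete time (C3) and (C4) are automatic, and the other
  four conditions follow at once from their (D1)--(D4), with $\nu_x=F_x$ and
  $\nu=F$.  This gives their Theorem~2.2.  If $\kappa<0$, then (C6) holds with
  $b=0$, which gives their Theorems~2.1 and~3.1.  A constant background process
  gives the Pakes--Veraverbeke theorem.
\end{remark}

\subsection{An upper bound for adapted processes}

The next proposition makes no reference to modulation.  It says that, if a
process satisfies two crude estimates after every stopping time, then its
supremum is asymptotically no more likely to be large than one of its jumps is
to clear a rising boundary.  We write $\Delta Y_t=Y_t-Y_{t-}$.  Here and below,
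$G$ is the tail of a subexponential distribution on $\R_+$, so $G(y)=1$ for
$y<0$.

\begin{proposition}\label{prop}
  Let $Y$ and $\phi$ be \cadlag\ processes, with $Y_{0-}=\phi_{0-}=0$, adapted
  to a filtration $(\FF_t)$ satisfying the usual conditions.  Suppose that
  $\phi$ is nondecreasing with jumps at most a constant $\theta$, and that
  $U=Y+\phi$ has an a.s.\ finite supremum.  Suppose also that there are
  constants $u_0,K>0$ such that, for every stopping time $\rho$, a.s.\ on
  $\{\rho<\infty\}$,
  \begin{gather}
    P\Bigl(\sup_{t\ge\rho}(U_t-U_\rho)>u_0\Bigm|\FF_\rho\Bigr)\le\tfrac12,
    \label{eq:h1}\\
    P(\Delta Y_t>y+\phi_t-\phi_\rho\text{ for some }t>\rho\mid\FF_\rho)
    \le KG(y),\qquad y\in\R.\label{eq:h2}
  \end{gather}
  Then
  \[
    \limsup_{y\to\infty}\frac{P(\sup_tY_t>y)}{G(y)}\le c_0:=
    \limsup_{y\to\infty}
    \frac{P(\Delta Y_t>y+\phi_t\text{ for some }t\ge0)}{G(y)}.
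  \]
\end{proposition}

\begin{proof}
  We may assume that $c_0<\infty$.  Let $M_\rho=\sup_{t\ge\rho}(Y_t-Y_\rho)$,
  and let $f(y)$ be the least constant such that
  $P(M_\rho>y\mid\FF_\rho)\le f(y)$ a.s.\ on $\{\rho<\infty\}$ for every
  stopping time $\rho$.  Put $f(+\infty)=0$.  The function $f$ is nonincreasing.
  By approximation from above, its defining inequality remains true when $y$ is
  an $\FF_\rho$-measurable random variable.

  \emph{The first-passage inequality.}
  Let $\rho$ be either a stopping time or the instant $0-$, with $\FF_{0-}$
  trivial.  For $u>0$ put
  \[
    \sigma=\inf\{t\ge\rho:\ U_t-U_\rho>u\},\qquad
    Z_\rho=\begin{cases}
      Y_\sigma-Y_\rho,&\sigma<\infty,\\ -\infty,&\sigma=\infty.
    \end{cases}
  \]
  By right-continuity, $\sigma>\rho$.  For $\rho\le t<\sigma$ we have
  $Y_t-Y_\rho\le u-(\phi_t-\phi_\rho)\le u$.  This has two consequences.  First,
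  for $y\ge u$ the event $M_\rho>y$ requires $\sigma<\infty$ and
  $M_\sigma>y-Z_\rho$.  Conditioning on $\FF_\sigma$ gives
  \begin{equation}\label{eq:key}
    P(M_\rho>y\mid\FF_\rho)\le E[f(y-Z_\rho)\mid\FF_\rho],\qquad y\ge u.
  \end{equation}
  Second, letting $t\uparrow\sigma$ and using $\Delta\phi_\sigma\le\theta$, we
  see that
  \begin{equation}\label{eq:jump}
    Z_\rho>y\quad\text{implies}\quad
    \Delta Y_\sigma>(y-u-\theta)+\phi_\sigma-\phi_\rho .
  \end{equation}

  \emph{The order of magnitude.}
  Take $u=u_0$.  Since $G$ is long-tailed, \eqref{eq:h1}, \eqref{eq:h2} and
  \eqref{eq:jump} give a constant $K'\ge1$ such that, for every stopping time
  $\rho$,
  \[
    P(Z_\rho>y\mid\FF_\rho)\le\min\bigl(\tfrac12,K'G(y)\bigr),\qquad y\in\R.
  \]
  Let $Z$ have the right side as its tail, with $P(Z=-\infty)=\frac12$.  As
  $f(y-z)$ is nondecreasing in $z$, it follows from \eqref{eq:key} that
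  $f(y)\le Ef(y-Z)$ for $y\ge u_0$.

  The function $V=\min(1,4K'G)$, with $V(+\infty)=0$, satisfies the opposite
  inequality.  Indeed $\limsup EV(y-Z)/G(y)\le3K'$ by Lemma~\ref{lem:add}, so
  there is $y_0\ge u_0$ with $EV(y-Z)\le V(y)$ for $y\ge y_0$.  Put
  $L=1/V(y_0)$ and $d=\sup_y(f(y)-LV(y))^+\le1$.  For $y<y_0$ we have
  $f(y)\le1\le LV(y)$.  For $y\ge y_0$,
  \[
    f(y)-LV(y)\le E\bigl[(f-LV)(y-Z)\bigr]\le d\,P(Z>-\infty)=d/2 .
  \]
  Hence $d=0$, and so $f\le\min(1,rG)$ with $r=4K'L$.

  \emph{The constant.}
  Now take $\rho=0-$ and any $u>0$.  By \eqref{eq:jump} and long-tailedness,
  $\limsup P(Z_{0-}>y)/G(y)\le c_0$.  Also $P(Z_{0-}>-\infty)=P(\sup_tU_t>u)$.
  Therefore \eqref{eq:key} and Lemma~\ref{lem:add} give
  \[
    \limsup_{y\to\infty}\frac{P(\sup_tY_t>y)}{G(y)}
    \le c_0+r\,P\bigl(\sup_tU_t>u\bigr).
  \]
  The last term tends to zero as $u\to\infty$.
\end{proof}

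\subsection{Proof of Theorem~\ref{thm}}

Assume the hypotheses of the theorem, and choose $G$ equal to $\oo{\nu\second}$
for large arguments.  Since $\oo{\nu}(y)\le G(y-1)-G(y)$ for large $y$, we have
\begin{equation}\label{eq:small}
  \oo{\nu}(y)=o(G(y)).
\end{equation}
The ordinary strong law, applied to the cycles (Lemma~\ref{lem:slln}), gives
\begin{equation}\label{eq:slln}
  \frac{S_t}{N_t}\to-a\mu,\qquad \frac{t}{N_t}\to\mu,\qquad
  \frac{T_{N_t}}{N_t}\to\mu\qquad\text{a.s.\ as }t\to\infty.
\end{equation}
For $y>0$ let
\[
  m(y)=\mu\int\oo{\nu_x}(y)\,\pi(dx).
\]
By \eqref{eq:pi}, this is the expected number of jumps of $S$ larger than $y$ in
any cycle $k\ge1$.  We begin with three sums.

\begin{lemma}\label{lem:sums}
  For each $\theta>0$, as $y\to\infty$,
  \[
    \sum_{k\ge1}\frac{\oo{\nu}(y+\theta k)}{G(y)}\to\frac1\theta,\qquad
    \sum_{k\ge1}\frac{m(y+\theta k)}{G(y)}\to\frac{\mu C}\theta,\qquad
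    \sum_{k\ge1}\frac{P(b\tau_1>y+\theta k)}{G(y)}\to0 .
  \]
\end{lemma}

\begin{proof}
  If $g\ge0$ is nonincreasing, then $\theta\sum_{k\ge1}g(y+\theta k)$ lies
  between $\int_{y+\theta}^\infty g$ and $\int_y^\infty g$.  As $G$ is
  long-tailed, it suffices to find the limit of $\int_y^\infty g/G(y)$ in each
  case.  For $g=\oo{\nu}$ it is $1$.  For $g=m$ it is $\mu C$, by (C1), (C2) and
  dominated convergence.  For the third sum it is $0$, because by (C6)
  \[
    \int_y^\infty P(b\tau_1>z)\,dz\le\sum_{n\ge\lfloor y\rfloor}P(b\tau_1>n)
    =o\Bigl(\sum_{n\ge\lfloor y\rfloor}\oo{\nu}(n)\Bigr)=o(G(y-2)).\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:lower}
  We have $\liminf_{y\to\infty}P(M>y)/G(y)\ge C/a$.
\end{lemma}

\begin{proof}
  Fix $\theta>a\mu$ and let
  $A_l=\{-l-\theta N_t\le S_t\le l\text{ for all }t\}$.  By \eqref{eq:slln},
  $P(A_l)\to1$ as $l\to\infty$.  Since
  $E[\tau_k;A_l^c]\le hP(A_l^c)+E(\tau_1-h)^+$ for all $h>0$ and $k\ge1$, also
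  \[
    \epsilon_l:=\sup_{k\ge1}E[\tau_k;A_l^c]\to0\qquad\text{as }l\to\infty.
  \]
  For $y\ge l$, let $H_t$ be the indicator of the event that
  $\sup_{s<t}S_s\le y$ and $S_{t-}\ge-l-\theta N_t$.  Given $X$, the process $H$
  is predictable.  On $A_l$ it is identically $1$.  If $H_t=1$ and
  $\Delta S_t>y+l+\theta N_t$, then $S$ exceeds $y$ for the first time at $t$.
  So there is at most one such $t$, and there is none unless $M>y$.  Taking the
  expected number of such $t$, and then using (C1) on $A_l^c$, we get
  \begin{align*}
    P(M>y)&\ge E\int H_t\,\oo{\nu_{X_t}}(y+l+\theta N_t)\,\lambda(dt)\\
    &\ge\sum_{k\ge1}
      \bigl[m(y+l+\theta k)-\epsilon_l\,\oo{\nu}(y+l+\theta k)\bigr].
  \end{align*}
  By Lemma~\ref{lem:sums}, the lower limit in question is at least
  $(\mu C-\epsilon_l)/\theta$.  Let $l\to\infty$ and then
  $\theta\downarrow a\mu$.
\end{proof}

\begin{lemma}\label{lem:upper}
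  We have $\limsup_{y\to\infty}P(M>y)/G(y)\le C/a$.
\end{lemma}

\begin{proof}
  Fix $\theta\in(0,a\mu)$, and then $\delta>0$ so small that
  $\theta+\delta\mu<a\mu$ and $b-\delta>\kappa$.  We apply
  Proposition~\ref{prop} to
  \begin{equation}\label{eq:Y}
    Y_t=S_t+b\,(T_{N_t}-t),\qquad \phi_t=\delta t+\theta N_t .
  \end{equation}
  Clearly $Y\ge S$.  The process $Y$ consists of $S_t-bt$ together with a jump
  of size $b\tau_k$ at time $T_{k-1}$ for each $k\ge0$.  These jumps a.s.\ do
  not coincide with jumps of $S$.  By \eqref{eq:slln}, the process $U=Y+\phi$
  satisfies $U_t/N_t\to-a\mu+\delta\mu+\theta<0$, so its supremum is a.s.\
  finite.

  Let $(\FF_t)$ be the usual augmentation of the filtration which, at time $t$,
  reveals $S$ on $[0,t]$ and the \emph{whole} of cycles $0,\dots,N_t$ of $X$.
  Let $\rho$ be a stopping time, work on $\{\rho<\infty\}$, and let
  $R=T_{N_\rho}$ be the next epoch.  We use two forms of the strong Markov
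  property.
  \begin{itemize}
  \item[(a)] Given $X$ and the past of $S$ at $\rho$, the later increments of
    $S$ have the law that they have after the fixed time $s=\rho$.  This holds
    because $S$ has independent increments given $X$.
  \item[(b)] The cycles of $(X,S)$ after $R$ are i.i.d.\ copies of cycle $1$,
    independent of $\FF_\rho$.  This holds because, for $A\in\FF_\rho$, the event
    $A\cap\{N_\rho=k\}$ is determined by cycles $0,\dots,k$ of $(X,S)$.
  \end{itemize}

  \emph{Condition \eqref{eq:h1}.}
  The supremum in \eqref{eq:h1} is at most $W_1+W_2$, where
  \[
    W_1=\sup_{\rho\le t<R}\bigl(S_t-S_\rho-(b-\delta)(t-\rho)\bigr),\qquad
    W_2=\sup_{t\ge R}\,(U_t-U_{R-})\ge0 .
  \]
  Since $b-\delta>\kappa$, property (a) and Lemma~\ref{lem:ulln} give a constant
  $u_1$, not depending on $\rho$, with $P(W_1>u_1\mid\FF_\rho)\le\frac14$.  By
  (b), the conditional law of $W_2$ is that of the a.s.\ finite random variable
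  $\sup_{t\ge T_1}(U_t-U_{T_1-})$.  So $P(W_2>u_2\mid\FF_\rho)\le\frac14$ for a
  constant $u_2$, and we take $u_0=u_1+u_2$.

  \emph{Condition \eqref{eq:h2}.}
  Let $y>0$.  We bound the probability by the expected number of jumps of the
  required size.  Before $R$ we have $\phi_t-\phi_\rho=\delta(t-\rho)$, and only
  $S$ jumps.  By (a), (C1) and \eqref{eq:lambda}, this period contributes at
  most $\oo{\nu}(y)+\oo{\nu\second}(y)/\delta$.  From the start of the $k$th
  cycle after $R$ we have $\phi_t-\phi_\rho\ge\theta k$.  By (b) and
  Lemma~\ref{lem:sums}, these cycles together contribute at most
  \begin{equation}\label{eq:J}
    J(y):=\sum_{k\ge1}\bigl[m(y+\theta k)+P(b\tau_1>y+\theta k)\bigr]
    =\Bigl(\frac{\mu C}{\theta}+o(1)\Bigr)G(y).
  \end{equation}
  In view of \eqref{eq:small}, the total is $O(G(y))$, uniformly in $\rho$.
  This proves \eqref{eq:h2} for large $y$.  Increasing $K$ extends it to all
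  $y$.

  \emph{The constant $c_0$.}
  The same count, made from time $0$, gives
  \[
    P(\Delta Y_t>y+\phi_t\text{ for some }t\ge0)
    \le P(b\tau_0>y)+E\Lambda(y)+J(y),
  \]
  where the jumps of $S$ in cycle $0$ are accounted for by
  \[
    \Lambda(y)=\int_{(0,\tau_0]}\oo{\nu}(y+\delta t)\,\lambda(dt)
    \le\min\Bigl(\tau_0\,\oo{\nu}(y),\
      \oo{\nu}(y)+\oo{\nu\second}(y)/\delta\Bigr).
  \]
  By \eqref{eq:small}, the ratio $\Lambda(y)/G(y)$ is bounded by a constant for
  large $y$ and tends to zero a.s.  Hence $E\Lambda(y)=o(G(y))$.  Also
  $P(b\tau_0>y)=o(G(y))$ by (C6) and long-tailedness.  So \eqref{eq:J} gives
  $c_0\le\mu C/\theta$.

  Since $M\le\sup_tY_t$, Proposition~\ref{prop} shows that the upper limit in
  question is at most $\mu C/\theta$.  Let $\theta\uparrow a\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
  Combine Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
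\end{proof}

\begin{remark}
  The condition on $\tau_1$ in (C6) was used only for the third sum in
  Lemma~\ref{lem:sums}.  It may therefore be replaced by the integrated
  condition $E(b\tau_1-y)^+=o(\oo{\nu\second}(y))$, which it implies.
\end{remark}

\appendix

\section{Appendix}

We prove here the three auxiliary results used above.  The first is a textbook
fact (see Foss, Korshunov and Zachary (2013, Ch.~3)), stated so as to allow mass
at $-\infty$.  It is the only point at which we need subexponentiality rather
than long-tailedness.

\begin{lemma}\label{lem:add}
  Let $G$ be the tail of a subexponential distribution on $\R_+$, let $r\ge1$,
  and let $V=\min(1,rG)$, with $V(+\infty)=0$.  Let $Z$ take values in
  $[-\infty,\infty)$, with $P(Z>-\infty)=p$ and
  $\limsup_{y\to\infty}P(Z>y)/G(y)\le q<\infty$.  Then
  \[
    \limsup_{y\to\infty}\frac{EV(y-Z)}{G(y)}\le q+pr .
  \]
\end{lemma}

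\begin{proof}
  Let $\eta,\zeta_1,\zeta_2$ have tails $V,G,G$, and be independent of each
  other and of $Z$.  Choose $K$ so that the tails of $Z$ and $\eta$ are
  everywhere at most $KG$.  For fixed $h>0$,
  \begin{align*}
    EV(y-Z)=P(Z+\eta>y)\le{}&P(Z>y-h)+p\,P(\eta>y-h)\\
    &+P(Z>h,\ \eta>h,\ Z+\eta>y).
  \end{align*}
  The first two terms sum to at most $(q+pr+o(1))G(y)$.  In the third, condition
  on $\eta$ and replace $Z$ by $\zeta_1$, then condition on $\zeta_1$ and
  replace $\eta$ by $\zeta_2$.  Each replacement costs a factor $K$.  For $y>h$,
  \begin{align*}
    P(\zeta_1>h,\ \zeta_2>h,\ \zeta_1+\zeta_2>y)
    &\le P(\zeta_1+\zeta_2>y)-2P(\zeta_1\le h,\ \zeta_2>y)\\
    &=(2G(h)+o(1))\,G(y).
  \end{align*}
  The upper limit is thus at most $q+pr+2K^2G(h)$.  Let $h\to\infty$.
\end{proof}

The remaining two lemmas concern the walk of Section~\ref{sec:mod}, under the
hypotheses of Theorem~\ref{thm}.

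\begin{lemma}\label{lem:slln}
  The limits \eqref{eq:slln} hold.
\end{lemma}

\begin{proof}
  Choose $\beta\ge1$ with $a_x^\beta\le b$ for all $x$.  Then
  $\int(-z-\beta)^+\nu_x(dz)\le b+|a_x|$.  By (C1) and (C3),
  \[
    \int_{|z|>1}|z|\,\nu_x(dz)
    \le b+|a_x|+\beta\gamma+\int_{(1,\infty)}z\,\nu(dz),
  \]
  and the right side is $\pi$-integrable by (C5).  Split the last integral in
  \eqref{eq:S} at $|z|=1$.  By \eqref{eq:pi}, the drift term and the part with
  $|z|>1$ have finite expected total variation over cycle $1$.  Given $X$, what
  remains is a martingale whose variance over that cycle is at most
  $(v^2+\gamma)\tau_1$.  By Doob's inequality, the i.i.d.\ random variables
  \[
    D_k=\sup_{T_{k-1}\le t\le T_k}|S_t-S_{T_{k-1}}|,\qquad k\ge1,
  \]
  therefore have finite mean, so $D_k/k\to0$ a.s.  Moreover
  $E(S_{T_1}-S_{T_0})=-a\mu$ by \eqref{eq:S} and \eqref{eq:pi}.  The strong law
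  gives $S_{T_k}/k\to-a\mu$ and $T_k/k\to\mu$ a.s., and \eqref{eq:slln} follows.
\end{proof}

The last lemma is the classical truncation proof of the strong law, with the
observation that its estimates do not depend on the path of $X$.

\begin{lemma}\label{lem:ulln}
  For each $b'>\kappa$ there is a constant $u_1>0$ such that, for almost every
  path of $X$ and every $s\ge0$,
  \[
    P\Bigl(\sup_{t\ge0}\,(S_{s+t}-S_s-b't)>u_1\Bigm|X\Bigr)\le\tfrac14 .
  \]
\end{lemma}

\begin{proof}
  All probabilities are conditional on $X$.  Choose $\epsilon>0$ and $\beta\ge1$
  with $a_x^\beta\le b'-\epsilon$ for all $x$.  For an integer $n\ge1$ put
  $w_n=\int_{(1,\infty)}(z\wedge n)^2\,\nu(dz)$, and let $S'$ be obtained from
  $S$ by replacing each jump $z$ by $(z\vee-\beta)\wedge n$.

  On $(s,s+n]$, the increments of $S$ are at most those of $S'$ unless some jump
  exceeds $n$.  This exception has probability at most
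  $n\oo{\nu}(n)\le w_n/n$.  The drift of $S'$ in state $x$ is at most
  $a_x^\beta\le b'-\epsilon$.  By (C1), (C3) and (C4), its martingale part has
  variance at most $n(v^2+\beta^2\gamma+w_n)$ over $(s,s+n]$.  Kolmogorov's
  maximal inequality now shows that
  \begin{equation}\label{eq:block}
    S_{s+t}-S_s\le(b'-\epsilon)t+|b'-\epsilon|+\epsilon n/2
    \qquad\text{for all }t\in[0,n],
  \end{equation}
  except on an event of probability at most
  \[
    q_n=\frac{w_n}{n}+\frac{4(v^2+\beta^2\gamma+w_n)}{\epsilon^2n}.
  \]
  Since $\sum_{j\ge0}2^{-j}(z\wedge2^j)^2\le4z$ and
  $\int_{(1,\infty)}z\,\nu(dz)<\infty$, the series $\sum_jq_{2^j}$ converges.
  Choose $i$ with $\sum_{j\ge i}q_{2^j}\le\frac14$.  With probability at least
  $\frac34$, \eqref{eq:block} holds for every $n=2^j$ with $j\ge i$.  Given $t$,
  use the least such $n$ with $n\ge t$.  It satisfies $n/2\le t+2^i$, so
  \[
    S_{s+t}-S_s-b't\le|b'-\epsilon|+\epsilon2^i=:u_1 .\qedhere
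  \]
\end{proof}

\end{document}
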